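\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\newcommand{\s}{\subseteq}
\newcommand{\br}{\blacktriangleright}
\newcommand{\zfc}{\textsf{\textup{ZFC}}}
\renewcommand{\restriction}{\mathbin\upharpoonright}

\title{A short proof of the independence of filter reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
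\begin{abstract}
Fernandes, Moreno and Rinot proved that filter reflection is independent of \zfc.
We give short, self-contained proofs of both halves of their theorem.
The positive half is obtained by forcing the filters directly, and the negative half by interleaving two Cohen conditions.
The second argument also removes a disjointness hypothesis, and yields a model with no instance of filter reflection at the given cardinal.
\end{abstract}

\maketitle

\section{Introduction}

We fix once and for all an uncountable cardinal $\kappa$ with $\kappa^{<\kappa}=\kappa$.

In their work on the higher Baire and Cantor spaces, Fernandes, Moreno and Rinot \cite{FMR}
weakened stationary reflection by allowing filters other than the club filter at the points of reflection.

\begin{defn}[\cite{FMR}]
Let $X,S\s\kappa$ be stationary, and let $\vec{\mathcal F}=\langle\mathcal F_\alpha\mid\alpha\in S\rangle$ assign to each $\alpha\in S$ a filter over $\alpha$.
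\begin{enumerate}
\item $\vec{\mathcal F}$ \emph{captures clubs} iff each club $C\s\kappa$ satisfies $C\cap\alpha\in\mathcal F_\alpha$ for almost all $\alpha\in S$;
\item $X$ \emph{$\vec{\mathcal F}$-reflects to} $S$ iff, in addition, each stationary $Y\s X$ satisfies $Y\cap\alpha\in\mathcal F_\alpha^+$ for stationarily many $\alpha\in S$;
\item $X$ \emph{$\mathfrak f$-reflects to} $S$ iff Clause~(2) holds for some stationary $S'\s S$ in place of $S$, and some sequence of filters over $S'$.
\end{enumerate}
\end{defn}

The main result of \cite{FMR} is that filter reflection is independent of \zfc.
It consists of Theorems A and B of that paper, complemented by their Theorem~C.
We reprove all three, under the same letters.

\begin{thma}
There is a ${<}\kappa$-closed $\kappa^+$-cc poset which, for all stationary $X,S\s\kappa$ of the ground model, forces that $X$ $\mathfrak f$-reflects to $S$.
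\end{thma}

The proof in \cite[\S4]{FMR} appeals to an argument of Sakai \cite{Sakai} to force the principle $\diamondsuit^{++}_S$,
derives from it a diamond that reflects second-order sentences, and extracts the filters from that diamond.
Here there is no intermediate principle: the generic object is a sequence of sets $k(\alpha)\s\alpha$,
and $\mathcal F_\alpha$ is generated by the tails of $k(\alpha)$.
These sets form a strong club-guessing sequence, an object first forced by Foreman and Komj\'ath \cite{FK} and shown by Ishiu \cite{Ishiu} to exist in $\mathsf L$.
From Sakai's poset, as presented in \cite[Definition~4.13]{FMR}, we borrow the idea of using ground-model promises to take care of new subsets of $\kappa$, so that no iteration is needed.

\begin{thmb}
In some cofinality-preserving forcing extension, there are no stationary $X,S\s\kappa$ such that $X$ $\mathfrak f$-reflects to $S$.
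\end{thmb}

\begin{thmc}
Suppose that $\kappa$ is strongly inaccessible, or that $\kappa=\lambda^+$ with $\lambda^{<\lambda}=\lambda$.
After forcing with $\add(\kappa,\kappa^+)$, the following are equivalent for all stationary $X,S\s\kappa$:
\begin{enumerate}
\item $X$ $\mathfrak f$-reflects to $S$;
\item each stationary $Y\s X$ reflects in $S$.
\end{enumerate}
\end{thmc}

In \cite{FMR}, both theorems assume that $X$ and $S$ are disjoint, and Theorem~C is stated for inaccessible $\kappa$.
The proofs in \cite[\S5]{FMR} introduce a relative of the approachability ideal,
and factor $\add(\kappa,1)$ into a step that adds a stationary subset of $X$ and a step that kills it while preserving stationary subsets of $S$.

We keep their plan of adding $\kappa^+$ many Cohen sets over a model with a coherent regressive $C$-sequence.
The ideal and the factorization, however, are replaced by a single lemma that does not mention $X$.
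Its idea is that two Cohen conditions may take turns in meeting dense sets,
in such a way that the clubs they describe meet only inside a prescribed club of $\alpha$.
A filter that contains the first two clubs must then contain the third.
Taking turns on the blocks of an interval partition is familiar from the study of the Baire property of filters (cf.~\cite{Tal}),
and building conditions along a set whose initial segments lie in an elementary submodel is Shelah's method of approachability (cf.~\cite{Eis}), which \cite{FMR} uses as well.

Only textbook facts about forcing and stationary sets are assumed.
We do not revisit the applications to Borel reducibility given in \cite{FMR}.

\subsection{Organization of this paper}
Section~\ref{forcing} proves Theorem~A.
Section~\ref{killing}, which can be read independently, proves the interleaving lemma and derives Theorems C and B from it.

\subsection{Notation and conventions}
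All filters are proper, and $\mathcal F^+$ is the family of sets that meet every member of $\mathcal F$.
``Almost all'' means all but non-stationarily many.
For a set of ordinals $a$, we put $\acc(a):=\{\beta\in a\mid\sup(a\cap\beta)=\beta>0\}$.
Thus, for an ordinal $\delta$, $\acc(\delta)$ is the set of nonzero limit ordinals below $\delta$.

For $Y\s\kappa$, $\tr(Y)$ is the set of $\alpha<\kappa$ of uncountable cofinality in which $Y\cap\alpha$ is stationary,
and $Y$ \emph{reflects in} $S$ iff $\tr(Y)\cap S$ is stationary.
Asking only that $\tr(Y)\cap S$ be nonempty would not change Clause~(2) of Theorem~C, since $Y$ may be intersected with any club.

We identify $\add(\kappa,1)$ with $2^{<\kappa}$, ordered by end-extension.
The poset $\add(\kappa,\kappa^+)$ is the ${<}\kappa$-support product of $\kappa^+$ copies of it, and is ${<}\kappa$-closed and $\kappa^+$-cc.
Recall that ${<}\kappa$-closed forcing preserves stationary subsets of $\kappa$.

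\section{Forcing filter reflection}\label{forcing}

\begin{defn}
A \emph{stem} is a function $s$ with $\dom(s)\in\kappa$ and $s(\alpha)\s\alpha$ for all $\alpha\in\dom(s)$.
Let $\mathcal T$ be the set of stems, so that $|\mathcal T|=\kappa$.
A \emph{promise} is any subset of $\kappa\times\kappa\times\mathcal T$.

Let $B$ be a promise, and let $s$ be either a stem or a $\kappa$-sequence whose proper initial segments are stems.
Let $\mathfrak A_B(s):=\langle\dom(s),{<},R\rangle$, where $R(\beta,\xi,\delta)$ holds iff $(\beta,\xi,s\restriction\delta)\in B$, and let
$$E_B(s):=\{\gamma\in\acc(\dom(s))\mid\mathfrak A_B(s\restriction\gamma)\prec\mathfrak A_B(s)\}.$$
\end{defn}

The definition of $E_B(s)$ is absolute, and $\mathfrak A_B(s\restriction\gamma)$ is just the substructure of $\mathfrak A_B(s)$ with universe $\gamma$. Therefore:
\begin{itemize}
\item[(E1)] if $\dom(s)=\kappa$, then $E_B(s)$ is a club in $\kappa$;
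\item[(E2)] if $\alpha\in E_B(s)$, then $E_B(s\restriction\alpha)=E_B(s)\cap\alpha$.
\end{itemize}

\begin{defn}
A condition in $\mathbb P$ is a pair $(s,\mathcal B)$, where $s$ is a stem and $\mathcal B$ is a set of fewer than $\kappa$ promises.
We let $(t,\mathcal C)\le(s,\mathcal B)$ iff $t\supseteq s$, $\mathcal C\supseteq\mathcal B$, and,
for all $B\in\mathcal B$ and $\alpha\in\acc(\dom(t))\setminus\dom(s)$,
$$t(\alpha)\setminus E_B(t\restriction\alpha)\text{ is bounded in }\alpha.$$
\end{defn}

The coordinatewise union of a decreasing sequence of fewer than $\kappa$ conditions is a lower bound for it, so $\mathbb P$ is ${<}\kappa$-closed.
Conditions with the same stem are compatible, so $\mathbb P$ has the $\kappa^+$-cc.
Any condition may be extended by adding a promise, or by padding its stem with copies of $\emptyset$.

Let $G$ be $\mathbb P$-generic over $V$. The union $k$ of the stems that appear in $G$ then has domain $\kappa$.

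\begin{lemma}\label{capture}
In $V[G]$, for every club $C\s\kappa$, the set $k(\alpha)\setminus C$ is bounded in $\alpha$ for almost all $\alpha<\kappa$.
\end{lemma}
\begin{proof}
Say that a stem $t$ \emph{respects} a condition $p=(s,\mathcal B)$ iff $t\s s$ or $(t,\mathcal B)\le p$.

\begin{claim}
$p\in G$ iff $k\restriction\delta$ respects $p$ for all $\delta<\kappa$.
\end{claim}
\begin{proof}
If $p\in G$, then $p$ has extensions in $G$ with arbitrarily long stems, and all initial segments of these stems respect $p$.
Conversely, suppose that every $k\restriction\delta$ respects $p=(s,\mathcal B)$.
For any $(t,\mathcal C)\in G$ with $\dom(t)>\dom(s)$, the pair $(t,\mathcal B\cup\mathcal C)$ extends both $p$ and $(t,\mathcal C)$.
So $p$ is compatible with every member of $G$, and hence $p\in G$.
\end{proof}

Fix a name $\dot C$ for $C$.
In $V$, for each $\beta<\kappa$, let $\{p_{\beta,\xi}\mid\xi<\theta_\beta\}$ be a maximal antichain among the conditions forcing $\beta\in\dot C$.
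By the chain condition, we may take $\theta_\beta\le\kappa$. Consider the promise
$$B:=\{(\beta,\xi,t)\mid\beta<\kappa,\ \xi<\theta_\beta,\ t\text{ respects }p_{\beta,\xi}\}.$$
By the claim, $\beta\in C$ iff $\mathfrak A_B(k)\models\exists\xi\,\forall\delta\,R(\beta,\xi,\delta)$.
So, by elementarity, $C$ is cofinal in every $\gamma\in E_B(k)$, and hence $E_B(k)\s C$.

Pick $(s,\mathcal B)\in G$ with $B\in\mathcal B$, and let $\alpha$ be any point of the club $E_B(k)\setminus\dom(s)$.
By the definition of the ordering, a tail of $k(\alpha)$ is contained in $E_B(k\restriction\alpha)$.
By (E2), the latter set is $E_B(k)\cap\alpha$, which is a subset of $C$.
\end{proof}

\begin{lemma}\label{reflect}
Let $S\s\kappa$ be stationary in $V$.
In $V[G]$, for every stationary $Y\s\kappa$, there are stationarily many $\alpha\in S$ for which $k(\alpha)$ is cofinal in $\alpha$ and contained in $Y$.
\end{lemma}
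\begin{proof}
Work in $V$, and let $p_0$ force that $\dot Y$ is stationary and that $\dot D$ is a club.
We construct a decreasing sequence of conditions $p_i=(s_i,\mathcal B_i)$, together with ordinals $\gamma_i$, for $i<\kappa$.

$\br$ Given $p_i$, use (E1) to find $p_{i+1}\le p_i$ and $\gamma_i$ with $\dom(s_i)<\gamma_i<\dom(s_{i+1})$ such that $p_{i+1}$ forces
$$\gamma_i\in\dot Y\cap\dot D\cap\bigcap\nolimits_{B\in\mathcal B_i}E_B(\dot k).$$

$\br$ At limit stages, take coordinatewise unions.

The map $i\mapsto\dom(s_i)$ is strictly increasing and continuous, so there is $\alpha\in S\cap\acc(\kappa)$ with $\dom(s_\alpha)=\alpha$.
Then $e:=\{\gamma_i\mid i<\alpha\}$ is a cofinal subset of $\alpha$,
and $p_\alpha$ forces that $e\s\dot Y$, $\alpha\in\dot D$ and $\dot k\restriction\alpha=s_\alpha$.

For each $B\in\mathcal B_\alpha$, the condition $p_\alpha$ forces that a tail of $e$ lies in the club $E_B(\dot k)$, and hence that $\alpha\in E_B(\dot k)$.
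By (E2), that tail is contained in $E_B(s_\alpha)$.
Consequently, $(s_\alpha\cup\{(\alpha,e)\},\mathcal B_\alpha)$ extends $p_\alpha$.
It forces that $\alpha\in S\cap\dot D$ and that $\dot k(\alpha)=e\s\dot Y$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $X,S\s\kappa$ be stationary in $V$. Both remain stationary in $V[G]$, where we now work.
By Lemma~\ref{reflect}, the set $S'$ of all $\alpha\in S\cap\acc(\kappa)$ such that $k(\alpha)$ is cofinal in $\alpha$ is stationary.
For $\alpha\in S'$, define a filter by
$$\mathcal F_\alpha:=\{A\s\alpha\mid k(\alpha)\setminus A\text{ is bounded in }\alpha\}.$$
By Lemma~\ref{capture}, $\langle\mathcal F_\alpha\mid\alpha\in S'\rangle$ captures clubs.
By Lemma~\ref{reflect}, each stationary $Y\s X$ satisfies $Y\cap\alpha\in\mathcal F_\alpha\s\mathcal F_\alpha^+$ for stationarily many $\alpha\in S'$.
\end{proof}

\begin{remark}
The same poset gives the stronger property that \cite{FMR} calls $\mathfrak f$-reflection with $\diamondsuit$.
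In the proof of Lemma~\ref{reflect}, let $p_{i+1}$ also decide $\dot Y\cap\gamma_i$, so that $p_\alpha$ decides $\dot Y\cap\alpha$.
Promises impose nothing at successor ordinals, so the final stem may be extended by placing the decided set at $\alpha+1$.
Hence, stationarily many of the $\alpha$ given by the lemma also satisfy $k(\alpha+1)=Y\cap\alpha$.
\end{remark}

\section{Killing filter reflection}\label{killing}

\begin{defn}
A \emph{$C$-sequence} over $S\s\acc(\kappa)$ is a sequence $\langle C_\alpha\mid\alpha\in S\rangle$ in which each $C_\alpha$ is a closed and cofinal subset of $\alpha$.
It is said to be:
\begin{itemize}
\item \emph{thin} iff $|\{C_\alpha\cap\beta\mid\alpha\in S\}|<\kappa$ for all $\beta<\kappa$;
\item \emph{coherent} iff $\beta\in S$ and $C_\beta=C_\alpha\cap\beta$, whenever $\alpha\in S$ and $\beta\in\acc(C_\alpha)$;
\item \emph{regressive} iff $\otp(C_\alpha)<\alpha$ for all $\alpha\in S$.
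\end{itemize}
\end{defn}

\begin{lemma}[Interleaving]\label{interleave}
Let $\vec C=\langle C_\alpha\mid\alpha\in S\rangle$ be a thin $C$-sequence, and let $\vec{\mathcal F}=\langle\mathcal F_\alpha\mid\alpha\in S\rangle$ be a sequence of filters.
If $\vec{\mathcal F}$ captures clubs in some generic extension by $\add(\kappa,1)$, then $\acc(C_\alpha)\in\mathcal F_\alpha$ for almost all $\alpha\in S$.
\end{lemma}
\begin{proof}
For $\delta\le\kappa$ and $p:\delta\to2$, put
$$c(p):=\{\beta\in\acc(\delta)\mid p^{-1}\{1\}\cap\beta\text{ is cofinal in }\beta\}.$$
If $\dot g$ names the generic function, then $c(\dot g)$ is forced to be a club.
As $\add(\kappa,1)$ is almost homogeneous, there is a name $\dot D$ for a club such that
the empty condition forces $c(\dot g)\cap\alpha\in\mathcal F_\alpha$ for all $\alpha\in\dot D\cap S$.
For each condition $p$, choose an extension $p^+$ that forces $\dot D$ to meet the interval $(\dom(p),\dom(p^+))$.
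For $\gamma\ge\dom(p)$, let $p[\gamma]$ be the result of padding $p$ with zeros to length $\gamma$.

Almost every $\alpha\in S$ has the form $N\cap\kappa$ for some $N\prec H_{\kappa^+}$ that contains $\vec C$ and the map $p\mapsto p^+$.
Fix such $\alpha$ and $N$. We shall show that $\acc(C_\alpha)\in\mathcal F_\alpha$.
For each $\beta<\alpha$, the set $\{C_\delta\cap\beta\mid\delta\in S\}$ belongs to $N$ and has size less than $\kappa$, so it is a subset of $N$.
In particular, $C_\alpha\cap\beta\in N$.

We define conditions $p_i,q_i$ of a common length $\gamma_i\in C_\alpha\cup\{0,\alpha\}$ by recursion, stopping when $\gamma_i=\alpha$.

$\br$ Let $p_0=q_0=\emptyset$. At limit stages, take unions.

$\br$ Suppose that $\gamma_i<\alpha$. Put $p':=p_i^+$, $\delta_i:=\dom(p')$ and $q':=(q_i[\delta_i])^+$.
The construction so far is definable from $C_\alpha\cap(\gamma_i+1)$ and the map $p\mapsto p^+$.
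So $q'\in N$, and hence $\dom(q')<\alpha$. We may thus let
$$\gamma_{i+1}:=\min(C_\alpha\setminus\dom(q')),\qquad p_{i+1}:=p'[\gamma_{i+1}],\qquad q_{i+1}:=q'[\gamma_{i+1}].$$

The recursion stops at some limit stage $\theta$, with conditions $p:=p_\theta$ and $q:=q_\theta$ of length $\alpha$.
Each of them forces that $\dot D$ is cofinal in $\alpha$, and hence that $\alpha\in\dot D$.
It follows that $c(p)$ and $c(q)$ both belong to $\mathcal F_\alpha$.

For each $i<\theta$, the function $q$ vanishes on $[\gamma_i,\delta_i)$, and $p$ vanishes on $[\delta_i,\gamma_{i+1})$.
So $c(q)$ misses $(\gamma_i,\delta_i]$, and $c(p)$ misses $(\delta_i,\gamma_{i+1}]$. Therefore
$$c(p)\cap c(q)\s\{\gamma_j\mid j\in\acc(\theta)\}\s\acc(C_\alpha),$$
and $\acc(C_\alpha)\in\mathcal F_\alpha$.
\end{proof}

\begin{cor}\label{cohen}
The following holds after forcing with $\add(\kappa,\kappa^+)$.
If $\langle\mathcal F_\alpha\mid\alpha\in S\rangle$ captures clubs and $\langle C_\alpha\mid\alpha\in S\rangle$ is a thin $C$-sequence,
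then $\acc(C_\alpha)\in\mathcal F_\alpha$ for almost all $\alpha\in S$.
\end{cor}
\begin{proof}
Let $G$ be the generic filter.
Both sequences are coded by subsets of $\kappa\times[\kappa]^{<\kappa}$, which is a ground-model set of size $\kappa$.
By the $\kappa^+$-cc, they belong to $W:=V[G\restriction\iota]$ for some $\iota<\kappa^+$.
Let $g$ be the Cohen function at coordinate $\iota$.
As $V[G]$ is a ${<}\kappa$-closed forcing extension of $W[g]$, a set of $W[g]$ that is non-stationary in $V[G]$ is already non-stationary in $W[g]$.
So the filters capture clubs in $W[g]$, and Lemma~\ref{interleave} applies in $W$.
\end{proof}

To refute filter reflection, it now suffices to find a stationary $Y\s X$ and a thin $C$-sequence whose accumulation points avoid $Y$.

\begin{proof}[Proof of Theorem~C]
Work in the extension, where the hypothesis on $\kappa$ still holds.

$(2)\implies(1)$: Use the club filters at the points of $S$ of uncountable cofinality.

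$(1)\implies(2)$: Let $\langle\mathcal F_\alpha\mid\alpha\in S'\rangle$ witness~(1), and suppose that $Y\s X$ is stationary and does not reflect in $S$.
Discarding a non-stationary set, assume that $S'\s\acc(\kappa)\setminus\tr(Y)$.
For each $\alpha\in S'$, choose a closed and cofinal $C_\alpha\s\alpha$ of order-type $\cf(\alpha)$ with $\acc(C_\alpha)\cap Y=\emptyset$.

This sequence is thin. For inaccessible $\kappa$, this is because $2^{|\beta|}<\kappa$ for all $\beta<\kappa$.
For $\kappa=\lambda^+$, it is because $C_\alpha\cap\beta\in[\beta]^{<\lambda}$ whenever $\alpha>\beta$, and $\lambda^{<\lambda}=\lambda$.
By Corollary~\ref{cohen}, $Y\cap\alpha\notin\mathcal F_\alpha^+$ for almost all $\alpha\in S'$, which is a contradiction.
\end{proof}

For Theorem~B, we first add a square sequence.
The poset below is a variant of the usual ones (cf.~\cite[\S6.1]{CFM} and \cite[\S6]{CS}), arranged so that successor and inaccessible cardinals are handled at once.

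\begin{lemma}\label{square}
There is a cofinality-preserving forcing extension in which $\kappa^{<\kappa}=\kappa$ and some club $\Gamma\s\acc(\kappa)$ carries a coherent regressive $C$-sequence.
\end{lemma}
\begin{proof}
Force with the coherent regressive $C$-sequences whose domain is a closed subset of $\acc(\kappa)$ with a largest element, ordered by end-extension.
Given a condition $p$ and any $\gamma\in[\max(\dom(p)),\kappa)$, we may extend $p$ by setting $C_{\gamma+\omega}:=(\gamma+\omega)\setminus\gamma$.
So the generic sequence has a closed and unbounded domain.
As the poset has size $\kappa$, it remains to check that it is ${<}\kappa$-distributive.

Let $\theta<\kappa$ be an infinite cardinal, and let $\langle D_i\mid i<\theta\rangle$ be dense open sets.
Below any given condition, build a strictly decreasing sequence $\langle p_i\mid i\le\theta\rangle$,
with $\gamma_i:=\max(\dom(p_i))$, such that $\gamma_0>\theta$ and $p_{i+1}\in D_i$.
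At a limit stage $j\le\theta$, let $\gamma_j:=\sup_{i<j}\gamma_i$, and extend $\bigcup_{i<j}p_i$ by setting $C_{\gamma_j}:=\{\gamma_i\mid i<j\}$.
The result is regressive since $j\le\theta<\gamma_j$, and it is coherent since the same rule was used at the earlier limit stages.
The condition $p_\theta$ lies in every $D_i$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Force with $\add(\kappa,\kappa^+)$ over the model of Lemma~\ref{square}, and work in the resulting extension.
Let $\langle C_\alpha\mid\alpha\in\Gamma\rangle$ be the sequence given by that lemma.
By coherence, each $C_\alpha\cap\beta$ is the union of a finite subset of $\beta$ and at most one set $C_\delta$ with $\delta\le\beta$.
So the sequence is thin.

Let $X,S'\s\kappa$ be stationary, and suppose that $\vec{\mathcal F}=\langle\mathcal F_\alpha\mid\alpha\in S'\rangle$ captures clubs.
By Fodor's lemma, there is a stationary $Y\s X\cap\Gamma$ on which $\beta\mapsto\otp(C_\beta)$ is constant.
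By coherence, for each $\alpha\in\Gamma$, the set $\acc(C_\alpha)\cap Y$ has at most one element.
We may thus choose a nonempty final segment $C'_\alpha$ of $C_\alpha$ with $\acc(C'_\alpha)\cap Y=\emptyset$.

Each $C'_\alpha\cap\beta$ is a final segment of $C_\alpha\cap\beta$, so $\langle C'_\alpha\mid\alpha\in S'\cap\Gamma\rangle$ is thin as well.
By Corollary~\ref{cohen}, $Y\cap\alpha\notin\mathcal F_\alpha^+$ for almost all $\alpha\in S'$.
Hence $X$ does not $\vec{\mathcal F}$-reflect to $S'$.
\end{proof}

\begin{remark}
The last proof applies whenever $\add(\kappa,\kappa^+)$ is forced over a model with a coherent regressive $C$-sequence over a club, and in particular to the model of \cite[Corollary~5.12]{FMR}.
In that model, then, no stationary subset of $\kappa$ $\mathfrak f$-reflects even to itself.
So Clause~(2) of that corollary, which would make each set $h(X)$ $\mathfrak f$-reflect to itself, does not hold there as stated.
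Its other two clauses, including Theorem~B, are unaffected.
\end{remark}

\end{document}
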